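\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dlog}{\operatorname{dlog}}
\title{The algebraic degree of a Steiner tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Five general points of $\R^3$ are joined by a shortest network, and the
network turns out to have three junctions. The coordinates of the junctions
are algebraic functions of the coordinates of the five points; of what
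degree?

A shortest network on a finite subset of $\R^d$ is a union of \emph{full
Steiner trees} \cite{GP}. The leaves of such a tree are $n$ of the given
points, its \emph{terminals}. At each of its $n-2$ other vertices, the
\emph{Steiner points}, three edges meet at angles of $120^\circ$. The
underlying abstract tree $T$ is its \emph{topology}. In the plane, a full
Steiner tree of given topology can be constructed with ruler and compass
\cite{Melzak}. For $d\ge3$ this fails \cite{Smith}: four terminals already
lead to an equation of degree $8$, in general not solvable by radicals
\cite{RTW}. One is then led to ask for the algebraic degree of the problem,
the measure of complexity studied in \cite{Bajaj} for the Fermat--Weber point
and in \cite{NR} for optimization problems with generic constraints. The
constraints of the Steiner problem are far from generic, and we know of no
earlier determination of its degree beyond four terminals. In this paper we
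compute this degree $N_T$ for every topology $T$ and every $d\ge3$.

The computation has two parts, and for both it is essential to let the
terminals slide on affine subspaces, or \emph{flats}. In \S2 we treat one
Steiner point joined to three flats. The triples of unit vectors with sum zero
form a homogeneous space. We compactify it, blow up twice so that the
directions of the three vectors become regular maps, and obtain the count as a
logarithmic Chern number (Theorem II). Resolving a linear system on a
homogeneous space by blow-ups at smooth centers, with one correction term for
each center, is the technique of \cite{AF}. The count of critical points by
logarithmic forms is that of \cite{CHKS}.

In \S3 we cut a tree along an edge. Each half determines a
$(d-1)$-dimensional family of lines, and the solutions for the whole tree are
the lines common to the two families. Counts of common normals of this kind
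are classical for varieties in general position (cf.\ \cite{DEW}); our
families, however, are in special position at infinity. We show that no
intersection is lost there if one half consists of a single Steiner point and
two flats. Such a half can therefore be traded for a linear combination of
flats, and the tree can be dismantled one vertex at a time. The outcome
(Theorem III) is an explicit commutative, non-associative multiplication on
$\mathbb Z^d$: the number $N_T$ is the sum of the coordinates of a power of
the first basis vector, bracketed as $T$ prescribes.

Examples are given in \S3.4. The degree depends on the topology and on the
dimension. If the Steiner points form a path and $d=3$, it equals
$$2^{n-2}F_{2n-5},$$
where $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers. In particular, the
opening question has the answer $40$; for five points of $\R^4$ the answer
would be $48$.

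\section{A blow-up construction for one Steiner point}

Let $V=\C^d$, $d\ge3$, with the standard bilinear form $x\cdot y$. A vector is
\emph{null} if $x^2=0$. We write $m_+=\max(m,0)$, and $[\mathcal P]$ is $1$ or
$0$ according as the statement $\mathcal P$ holds or not.

Let $T$ be a tree with leaves $1,\dots,n$, $n\ge2$, whose inner vertices are
trivalent. A \emph{frame} assigns to each oriented edge $vw$ a vector
$e_{vw}=-e_{wv}$ with $e_{vw}^2=1$, so that the three vectors leaving an inner
vertex have sum zero. Write $e_i$ for the vector of the edge pointing to the
leaf $i$. The $e_i$ determine the other vectors linearly, so frames form a
subvariety $X_T\subset V^n$. If $e$ is one of the vectors at an inner vertex,
the other two are $-e/2\pm y$, with $y\cdot e=0$ and $y^2=3/4$. Hence $X_T$ is
smooth and irreducible, of dimension $(d-1)+(n-2)(d-2)$.

A \emph{network} is a frame together with points $x_v\in V$ and scalars
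$r_{vw}=r_{wv}$ such that $x_w-x_v=r_{vw}e_{vw}$. Its \emph{length} $L$ is the
sum of the $r_{vw}$ over the edges. A full Steiner tree is a real network with
all $r_{vw}>0$. Summation by parts gives
\begin{equation}\label{parts}
\sum_{i=1}^nx_i\cdot e_i=L,\qquad \sum_{i=1}^nx_i\cdot de_i=0,
\end{equation}
the second equality holding in the cotangent space of $X_T$.

The networks with a given frame form a vector space of dimension
$d+2n-3=nd-\dim X_T$. They are determined by their terminals $x_i$. Indeed, if
all $x_i$ vanish, then so does $x_v$ for a vertex $v$ adjacent to two leaves,
because two vectors at $v$ are independent; now remove those leaves and repeat.
By \eqref{parts}, the networks therefore form the conormal bundle of $X_T$ in
$V^n$.

Choose general flats $A_i=u_i+W_i^\perp$ of dimensions $j_i$, where
$0\le j_i\le d-1$. A network is \emph{critical} if $x_i\in A_i$ and
$e_i\in W_i$ for all $i$. By Bertini's theorem the conditions $e_i\in W_i$ cut
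$X_T$ transversally, in a smooth variety $X_T(W)$. So critical networks
correspond bijectively to the critical points of $\sum u_i\cdot e_i$ on
$X_T(W)$. These are nondegenerate, by generic smoothness of the projection of
the conormal bundle of $X_T(W)$ to $V^n$. They come in pairs, exchanged by the
sign change $(e,r)\mapsto(-e,-r)$.

\begin{definition}
$N_T(j_1,\dots,j_n)$ is the number of critical networks up to sign, and
$N_T=N_T(0,\dots,0)$. For $n\le3$ we drop the subscript $T$.
\end{definition}

For $n=2$ we are counting the critical points of a linear form on the unit
sphere of $W_1\cap W_2$, so
\begin{equation}\label{two}
N(j,k)=[\,j+k\le d-1\,].
\end{equation}
In the rest of this section $n=3$.

\subsection{The first blow-up}
Let $\zeta$ be a primitive cube root of $1$. Three vectors with sum zero can
be written uniquely as $\zeta^iz+\zeta^{-i}w$, $i=1,2,3$. They are unit
vectors if and only if $z^2=w^2=0$ and $2z\cdot w=1$.

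Let $Q\subset\PP(V)$ be the quadric of null directions. Let
$\mathcal L,\mathcal L'$ be the tautological line bundles on $Q\times Q$, and
$Y_0$ the bundle of lines in $\mathcal L\oplus\mathcal L'$, with hyperplane
class $H$. On $Y_0$ we have sections
$$v_i=\zeta^iz+\zeta^{-i}w\ \text{ of }\ V\otimes\cO(H),\qquad
q=2z\cdot w=v_i^2\ \text{ of }\ \cO(2H).$$
The open set $q\ne0$ is the variety of frames up to sign, with
$e_i=v_i/\sqrt q$.

Let $B$ be the blow-up of $Q\times Q$ along the diagonal, and $Y_1$ the
pull-back of $Y_0$ to $B$. The exceptional divisor $\Sigma\subset B$ is the
variety of flags $\C z\subset\Pi\subset z^\perp$, with $z$ null and $\Pi$ a
plane. (If $d=3$, then $B=Q\times Q$ and $\Sigma$ is the diagonal.)

\begin{lemma}
The supports of $\{z\cdot w=0\}\subset B$ and of $\{q=0\}\subset Y_1$ have
simple normal crossings. The bundles $\Omega_B(\log)$ and $\Omega_{Y_1}(\log)$
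of forms with logarithmic poles along them have the same Chern classes on
$Y_1$.
\end{lemma}

\begin{proof}
Off the diagonal the hypersurface $z\cdot w=0$ is smooth, since $w$ does not
annihilate $z^\perp$. Near a point of $\Sigma$, choose generators $z_0,w_0$ of
$\mathcal L,\mathcal L'$ having the same coordinate equal to $1$. Then
$w_0=z_0+\sigma p$, where $\sigma$ is an equation of $\Sigma$, and $z_0,p$
span $\Pi$ along $\Sigma$. With $z=\alpha z_0$, $w=\beta w_0$, we find
\begin{equation}\label{local}
q=-\alpha\beta\sigma^2p^2,\qquad
v_i=(\zeta^i\alpha+\zeta^{-i}\beta)z_0+\zeta^{-i}\beta\sigma p.
\end{equation}
The equation $p^2=0$ cuts a smooth quadric, empty if $d=3$, on each fiber
$\PP(z^\perp/z)$ of $\Sigma\to Q$. This proves the first assertion. The
quotient of $\Omega_{Y_1}(\log)$ by $\Omega_B(\log)$ is trivialized by
$\dlog(\alpha/\beta)$, which proves the second.
\end{proof}

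\subsection{The second blow-up}
By \eqref{local}, the zero scheme $Z_i$ of $v_i$ on $Y_1$ has equations
$\sigma=\tau=0$, where $\tau=\alpha/\beta+\zeta^{-2i}$. Thus $Z_1,Z_2,Z_3$ are
disjoint copies of $\Sigma$. Over $\Sigma$ the ratio $\alpha/\beta$ is
globally defined, so the normal bundle of $Z_i$ has Chern class $1+\Sigma$.

Let $Y$ be the blow-up of $Y_1$ along the $Z_i$. Let $E_i$ be the exceptional
divisors, with equations $\epsilon_i$, and let $D\subset Y$ be the support of
$\{q=0\}$.

\begin{lemma}\label{Y}
(i) $D$ has simple normal crossings, and $q$ vanishes to order exactly $2$
along each $E_i$.

(ii) $v_i=\epsilon_i\hat e_i$, where $\hat e_i$ is a nowhere vanishing section
of $V\otimes\cO(H-E_i)$.

(iii) $c(\Omega_Y(\log D))=c(\Omega_B(\log))\prod_i(1+E_i)$.
\end{lemma}

\begin{proof}
(i) and (ii) are read off from \eqref{local}. For (iii), consider the two
charts of the blow-up. They show that $\Omega_Y(\log D)$ is generated near
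$E_i$ by the pull-back of $\Omega_{Y_1}(\log)$ and by $d\tau/\epsilon_i$. The
form $d\tau$ is a well-defined, nowhere vanishing section of
$\Omega_{Y_1}(\log)|_{Z_i}$. So the quotient of the two bundles is
$\bigoplus\cO_{E_i}(E_i)$, with Chern class $\prod(1+E_i)$.
\end{proof}

Let $Y(W)\subset Y$ be defined by the conditions $\hat e_i\in W_i$, and put
$\phi=\sum u_i\cdot v_i$. The equations of $Y(W)$, and $\phi$, are general
members of base-point-free linear systems. Hence $Y(W)$ is smooth, and $D$ and
$\{\phi=0\}$ cut on it a divisor with simple normal crossings.

\begin{proposition}\label{integral}
$$N(j_1,j_2,j_3)=\int_Y\frac{c(\Omega_B(\log))}{1-H}\,
\prod_{i=1}^3(1+E_i)\left(\frac{H-E_i}{1-H+E_i}\right)^{j_i}.$$
\end{proposition}

\begin{proof}
We have $\sum u_i\cdot e_i=\phi/\sqrt q$. This function has no critical point
on the smooth hypersurface $\phi=0$. So we must count the zeros of
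$\dlog(\phi^2/q)$ on the part of $Y(W)$ where $q\phi\ne0$, and these zeros are
simple. The form has nonzero residue along every component of $\{q\phi=0\}$,
so as a logarithmic form it has no other zeros. The count is therefore the top
Chern number of the logarithmic cotangent bundle of $Y(W)$. Lemma \ref{Y} and
adjunction give the formula.
\end{proof}

\subsection{The count for three flats}
Put $J=j_1+j_2+j_3$. Since the $E_i$ are disjoint, the integral equals
$M+K_1+K_2+K_3$. Here $M$ collects the terms free of the $E_i$, and $K_i$ the
terms divisible by $E_i$. Let $a,a'$ be the two hyperplane classes of
$Q\times Q$, and put $\xi=a/(1-a)$, $\xi'=a'/(1-a')$.

\begin{lemma}\label{M}
$M=2J^2+2J+2$ if $J\le d-2$; $M=2J^2$ if $J=d-1$; and
$M=4\binom{(2d-1-J)_+}2$ if $J\ge d$.
\end{lemma}

\begin{proof}
Push-forward from $Y_1$ to $B$ sends a series $F(H)$ to
$(F(a)-F(a'))/(a-a')$. Take $F(H)=H^J/(1-H)^{J+1}$, so that
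$F(a)=\xi^J+\xi^{J+1}$. We obtain $M=R(J-1)+R(J)$, where
$$R(s)=\sum_{\substack{k,l\ge0\\ k+l=s}}\ \int_Bc(\Omega_B(\log))\,
\xi^k\xi'^l(1+\xi)(1+\xi').$$

First we compute $\gamma(k,l)=\int_Bc(\Omega_B(\log))\,\xi^k\xi'^l$. This is
$(-1)^{k+l}$ times the Euler characteristic of
$$\{([z],[w])\in Q\times Q:\ z\in W,\ w\in W',\ z\cdot w\ne0\},$$
for general subspaces $W,W'$ of codimensions $k,l$. By symmetry assume
$l\le k$; also assume $k<d$, since otherwise $\gamma=0$. Put $m=d-k$ and
$\nu=(d-k-l)_+$.

The orthogonal projection $z'$ of $z$ to $W'$ is nonzero. If $z'$ is null, the
fiber over $[z]$ is an affine space. Otherwise it is an affine quadric of
Euler characteristic $1+(-1)^{d-l}$. So the Euler characteristic we want is
$$(1+(-1)^{d-l})\chi(Q_1)-(-1)^{d-l}\chi(Q_2),$$
where $Q_1=\{z^2=0\}$ and $Q_2=\{z^2=z'^2=0\}$ in $\PP(W)=\PP^{m-1}$.

A quadric in $\PP^{m-1}$ has Euler characteristic $m$ if its rank is even, and
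$m-1$ if it is odd. Considering the total space of the pencil spanned by $z^2$
and $z'^2$, we get $\chi(Q_2)=m-\chi(\text{members of odd rank})$. The
eigenvalues of this pencil are the squared cosines of the principal angles of
$W$ and $W'$. The value $1$ has multiplicity $\dim(W\cap W')=\nu$, and the
others are simple. So the parity of the rank differs from that of $m$ for
exactly $m-2\lfloor\nu/2\rfloor$ members. It follows that $\chi(Q_2)$ is
$2\lfloor\nu/2\rfloor$ for $m$ even, and $2m-2-2\lfloor\nu/2\rfloor$ for $m$
odd. Thus, for all $k,l\ge0$,
$$\gamma(k,l)=4\,[\,k\equiv l\bmod2\,]
\left\lfloor\frac{(d-\max(k,l))_+}2\right\rfloor
-2\left\lfloor\frac{(d-k-l)_+}2\right\rfloor.$$

The summand of $R(s)$ is
$\gamma(k,l)+\gamma(k+1,l)+\gamma(k,l+1)+\gamma(k+1,l+1)$. This equals
$4\min(k,l)+2$ if $s\le d-2$, and $4(d-1-\max(k,l))_+$ otherwise. Accordingly
$R(s)$ is $4\lfloor s^2/4\rfloor+2s+2$, or $4\lfloor(2d-2-s)_+^2/4\rfloor$.
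Conclude with $\lfloor s^2/4\rfloor+\lfloor(s-1)^2/4\rfloor=\binom s2$.
\end{proof}

Now put
$$\rho_i=(2j_i-J-1)_+,\qquad\kappa_i=(d-1-J+j_i)_+.$$

\begin{lemma}\label{K}
If $J\le d-1$, then $K_i=2\rho_i^2-4j_i(j_i-1)-2j_i\,[\,J\le d-2\,]$. If
$J\ge d$, then $K_i=2\rho_i^2-2\kappa_i(2\kappa_i-1)$.
\end{lemma}

\begin{proof}
Drop the index $i$. The class $E$ pushes forward to $0$ on $Y_1$, and $E^k$
pushes forward to $-\Sigma^{k-2}\cap[Z]$ for $k\ge2$. In particular $K=0$ if
$j=0$, as claimed; so assume $j\ge1$.

On the variety of all flags $\C z\subset\Pi\subset V$, let
$b=-c_1(\Pi/\C z)$. The integral of a series $F(a,b)$ is the coefficient of
$a^{d-1}b^{d-1}$ in $(b-a)F$. In this variety $\Sigma$ is cut out by
successive equations of classes $2a$ and $a+b$. On $\Sigma$, the divisor
$p^2=0$ has class $2b$, and the normal bundle in $B$ has class $s=a-b$.
Therefore
$$c(\Omega_B(\log))|_\Sigma=\frac{(1-a)^d(1-b)^d}{(1+s)(1-2a)(1-a-b)(1-2b)}.$$
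Since $H=a$ on $Z$, we have
$$K=-\int_\Sigma c(\Omega_B(\log))\,\xi^{J-j}(1+\xi)\,
\frac{\psi(s)-\psi(0)-\psi'(0)s}{s^2},$$
where $\psi(E)=(1+E)\bigl((a-E)/(1-a+E)\bigr)^j$.

Put $\eta=b/(1-b)$, so that $s=(\xi-\eta)/((1+\xi)(1+\eta))$. The last
fraction in the integrand then equals $(1+s)(1+\xi)^2(1+\eta)^2\,G$, where
$$G=\sum_{k=1}^{j-1}k\,\xi^{k-1}\eta^{j-1-k}+\frac{j\xi^j}{1+2\xi+\xi\eta}.$$
By change of variable in a residue, the coefficient of $a^{d-1}$ in $(1-a)^dF$
is the coefficient of $\xi^{d-1}$ in $F/(1+\xi)^2$; likewise for $b$ and
$\eta$. It follows that $-K/2$ is the coefficient of $\xi^{d-2}\eta^{d-1}$ in
$\xi^{J-j}G\,\Theta$, where
$$\Theta=\frac{(\xi+\eta+2\xi\eta)(\eta-\xi)}{(1-\xi)(1-\eta)(1-\xi\eta)}.$$

Consider first the last term of $G$. In $(1-\eta)\Theta/(1+2\xi+\xi\eta)$, the
coefficient of $\xi^{d-2-J}$ is a polynomial in $\eta$ of degree at most
$d-J\le d-1$. Dividing it by $1-\eta$ and extracting the coefficient of
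$\eta^{d-1}$ therefore amounts to setting $\eta=1$. For $\eta=1$ the function
becomes $1/(1-\xi)$. So this term contributes $j\,[\,J\le d-2\,]$ to $-K/2$.

For the other terms, note that
$$\frac{\eta-\xi}{(1-\xi)(1-\eta)(1-\xi\eta)}
=\sum_{m,m'\ge0}\operatorname{sgn}(m'-m)\,\xi^m\eta^{m'}.$$
Hence, for $m'\ge2$, the coefficient of $\xi^m\eta^{m'}$ in $\Theta$ is
$$4\,[\,m\ge1\,]+[\,m=0\,]-\delta(m-m'),\qquad
\delta(y)=(y+2)_+^2-2y_+^2+(y-2)_+^2.$$
The $k$-th term of $G$ calls for $m=d-1-J+j-k$ and $m'=d-j+k\ge2$. Multiply by
$k$ and sum over $1\le k\le j-1$. The two brackets give $2j(j-1)$ if
$J\le d-1$, and $\kappa(2\kappa-1)$ if $J\ge d$. The remaining sum
$\sum k\,\delta(2j-J-1-2k)$ may be extended over all $k\ge1$, and telescopes
to $\rho^2$.
\end{proof}

Adding the contributions of Lemmas \ref{M} and \ref{K} gives

\begin{thmII}
With $J$, $\rho_i$, $\kappa_i$ as above,
$$\frac{N(j_1,j_2,j_3)}2=\sum_i\rho_i^2+
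\begin{cases}
J^2+1-2\sum_i j_i(j_i-1)&\text{if }J\le d-2,\\[2pt]
J^2-2\sum_i j_i(j_i-1)&\text{if }J=d-1,\\[2pt]
2\binom{(2d-1-J)_+}2-\sum_i\kappa_i(2\kappa_i-1)&\text{if }J\ge d.
\end{cases}$$
\end{thmII}

\section{The degree of a Steiner tree}

View $\PP(V)$ as the hyperplane at infinity of $\PP^d$. Let $\cG$ be the
variety of pairs consisting of a point of $\PP(V)$ and a line of $\PP^d$
through it. This is a $\PP^{d-1}$-bundle over $\PP^{d-1}$, so its middle Chow
group $A_{d-1}(\cG)$ is free of rank $d$. The group of motions
$\SO(V)\ltimes V$ acts on $\cG$. The affine lines with non-null direction form
the open orbit $\cG^\circ$, and the affine lines with null direction form an
orbit of codimension $1$. The remaining points are the \emph{flags}
$\C e\subset\Pi\subset V$, with $\Pi$ a plane.

\subsection{Normal congruences at infinity}
Call a flag \emph{hyperbolic} if $e$ is null and $\Pi\not\subset e^\perp$. For
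any other flag, $\Pi$ contains a vector $p\notin\C e$ with $p\cdot e=0$. This
vector defines a nonzero covector at $[e]$ on the $\SO(V)$-orbit of $[e]$,
which is $Q$ or $\PP(V)\setminus Q$. In this way the non-hyperbolic flags are
identified with the projectivized cotangent bundles of the two orbits.

\begin{definition}
A \emph{normal congruence} is an irreducible subvariety $\Lambda\subset\cG$ of
dimension $d-1$, meeting $\cG^\circ$, with the following property. Over some
finite extension of the function field of $\Lambda$, the generic line can be
written $x+\C e$, with $e^2=1$ and $x\cdot de=dh$ for a function $h$. It is
\emph{tame} if it contains no hyperbolic flag.
\end{definition}

The form $x\cdot de$ does not depend on the choice of $x$ on the line, since
$e\cdot de=0$.

\begin{lemma}\label{conormal}
The non-hyperbolic flags of a normal congruence lie in the projectivized
conormal bundles of finitely many smooth, locally closed subvarieties of $Q$
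and of $\PP(V)\setminus Q$.
\end{lemma}

\begin{proof}
Let $Z\subset\Lambda$ be an irreducible variety of non-hyperbolic flags. By
Noetherian induction and generic smoothness, it suffices to show that the
general flag of $Z$ is conormal to the image of $Z$ in $\PP(V)$.

Choose a normal model of the extension field, with a prime divisor $\Delta$
dominating $Z$. Let $t$ be a local equation of $\Delta$. Moving $x$ along the
line if necessary, write $e=t^{-k}\hat e$ and $x=t^{-l}p$, where $\hat e$ and
$p$ are regular and independent at the general point of $\Delta$. They span
the plane of the flag there. We have $k\ge0$ because $e^2=1$, and $l>0$
because the line goes to infinity. If $k=0$, we may take $p\cdot\hat e=0$. If
$k>0$, then $\hat e$ is null on $\Delta$, and $p\cdot\hat e$ vanishes on
$\Delta$ because the flag is not hyperbolic. In both cases
$$t^{k+l}dh=p\cdot d\hat e-k\,\frac{p\cdot\hat e}t\,dt$$
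is regular along $\Delta$, and pulls back to $p\cdot d\hat e$ on $\Delta$.
Regularity forces the order of the pole of $h$ to be less than $k+l$. But then
$t^{k+l}dh$ pulls back to zero. So $p\cdot d\hat e=0$ on $\Delta$, as needed.
\end{proof}

\begin{proposition}\label{meet}
Let $\Lambda,\Lambda'$ be normal congruences, one of which is tame. For a
general motion $g$, the intersection $\Lambda\cap g\Lambda'$ is transversal
and contained in $\cG^\circ$.
\end{proposition}

\begin{proof}
We use Kleiman's theorem \cite{Kleiman}: on a homogeneous space in
characteristic $0$, a general translate of a map from a smooth variety is
transversal to any other such map. This gives transversality in $\cG^\circ$.
The orbit of null affine lines has dimension $2d-3$, and each congruence meets
it in dimension at most $d-2$; so there is no intersection in this orbit.
There is none at hyperbolic flags, by hypothesis. Finally, the subvarieties
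that Lemma \ref{conormal} attaches to $\Lambda$ are transversal, in their
orbits, to those attached to $g\Lambda'$. So they have no conormal direction
in common.
\end{proof}

\subsection{The congruence of a tree}
Choose a leaf of $T$, say $n$, and general flats $A_i$ for the other leaves.
Consider the networks, up to sign, with $x_i\in A_i$ and $e_i\in W_i$ for
$i<n$. Forget the position of $x_n$, retaining only the line $x_n+\C e_n$. As
$u_1,\dots,u_{n-1}$ vary, these objects form a smooth variety of dimension
$(n-1)d+d-1$, or an empty one. So for general $u_i$ they form a smooth variety
$C$ of pure dimension $d-1$, possibly empty, with a map to $\cG^\circ$.

Let $\Lambda$ be the closure of the push-forward of $C$, a cycle of dimension
$d-1$ on $\cG$. Its components are normal congruences, because \eqref{parts}
gives
$$x_n\cdot de_n=-d\sum_{i<n}u_i\cdot e_i.$$

If $n=2$, then $\Lambda$ is the congruence of lines perpendicular to a flat
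$u+W^\perp$. Its flags are spanned by some $e\in W$ and $p\in W^\perp$, so it
is tame. The next case is the key to the induction, and it is where we need
the order of vanishing found in Lemma \ref{Y}.

\begin{lemma}\label{tame}
If $n=3$, the components of $\Lambda$ are tame.
\end{lemma}

\begin{proof}
Use $Y(W)$ as in \S2.2, with $W_3=V$, and put
$\phi=u_1\cdot v_1+u_2\cdot v_2$. This is still a general member of a
base-point-free system, since $v_1,v_2$ have no common zero.

Suppose that an arc in $C$, with parameter $t$, tends to a hyperbolic flag.
Its frames tend to a point $y\in Y(W)$. Write its lines as
$t^{-l}p+\C\hat e_3$, with $l>0$ and $p$ regular. At $t=0$ we have
$\hat e_3^2=0$ and $p\cdot\hat e_3\ne0$. By \eqref{parts},
$$u_1\cdot de_1+u_2\cdot de_2+t^{-l}p\cdot de_3=0$$
in the cotangent spaces of $X_T(W)$. Multiplying by $\sqrt q$, we get
$\omega_1+t^{-l}\epsilon_3\,\omega_2=0$, where
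$$\omega_1=d\phi-\tfrac12\,\phi\,\dlog q,\qquad
\omega_2=p\cdot d\hat e_3-\tfrac12\,(p\cdot\hat e_3)\,\dlog(q/\epsilon_3^2).$$
In local trivializations at $y$, these are regular sections of the pull-back
of the bundle $\Omega_{Y(W)}(\log D)$ to the arc.

The function $q/\epsilon_3^2=\hat e_3^2$ vanishes at $y$, hence along some
component $D'$ of $D$ through $y$. The residue of $\omega_2$ along $D'$ is
nonzero at $y$, so $\omega_2(y)\ne0$. Also $\omega_1(y)\ne0$. Indeed, if
$\phi(y)\ne0$ then $\omega_1$ has a nonzero residue, while if $\phi(y)=0$ then
$\{\phi=0\}$ is transversal to the stratum of $D$ through $y$. Consequently
$t^{-l}\epsilon_3$ is a unit on the arc, and $\omega_1(y)$, $\omega_2(y)$ are
proportional.

As $l>0$, it follows that $y\in E_3$. By Lemma \ref{Y}(i), $\omega_2$ has no
residue along $E_3$. So neither has $\omega_1(y)$, which means that
$\phi(y)=0$. But then $\omega_1(y)$ has no residue along $D'$ either, a
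contradiction.
\end{proof}

\subsection{The degree}
Cut an edge of $T$. This gives two trees, each with one new leaf, and hence
two varieties $C,C'$ and two cycles $\Lambda,\Lambda'$. A critical network of
$T$, up to sign, is a point of $C\times_{\cG^\circ}C'$: the relative sign of
the halves is fixed by the vector of the common edge. Applying a general
motion to the flats of one half leaves the whole collection of flats general.
So Kleiman's theorem and Proposition \ref{meet} give
\begin{equation}\label{cut}
N_T(j_1,\dots,j_n)=[\Lambda]\cdot[\Lambda']
\end{equation}
whenever the components of $\Lambda$ are tame. By \S3.2, this holds if the
first half has at most one inner vertex.

Let $f_j\in A_{d-1}(\cG)$ be the class of the congruence of a $j$-dimensional
flat. By \eqref{two} and \eqref{cut},
$$f_j\cdot f_k=[\,j+k\le d-1\,].$$
This matrix is unimodular, so $f_0,\dots,f_{d-1}$ is a basis of
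$A_{d-1}(\cG)$. Using the numbers of Theorem II, and setting $N(j,k,d)=0$,
define a bilinear product on this group by
$$f_j*f_k=\sum_{m=0}^{d-1}\bigl(N(j,k,d-1-m)-N(j,k,d-m)\bigr)f_m.$$
Equivalently, $(f_j*f_k)\cdot f_l=N(j,k,l)$ for all $l$.

\begin{thmIII}
Orient $T$ towards the leaf $n$. Attach $f_{j_i}$ to the edge leaving the leaf
$i$, for $i<n$. To the edge leaving an inner vertex, attach the $*$-product of
the classes on the two edges entering it. If $P$ is the class that arrives at
the leaf $n$, then
$$N_T(j_1,\dots,j_n)=P\cdot f_{j_n}.$$
In particular, when all $j_i$ are $0$, the number $N_T$ is the sum of the
coordinates of $P$ in the basis $f_0,\dots,f_{d-1}$.
\end{thmIII}

\begin{proof}
The case $n=2$ has been seen. If $n\ge3$, some inner vertex is adjacent to two
leaves other than $n$, say $1$ and $2$. Cut the third edge at this vertex. Let
$\Lambda$ be the cycle of the half containing $1$ and $2$, and $\Lambda'$ that
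of the other half $T'$.

By \eqref{cut}, $[\Lambda]\cdot f_l=N(j_1,j_2,l)$ for all $l$. So
$[\Lambda]=f_{j_1}*f_{j_2}$; write this class as $\sum\lambda_mf_m$. Two more
applications of \eqref{cut} give
$$N_T(j_1,\dots,j_n)=\sum_m\lambda_m\,f_m\cdot[\Lambda']
=\sum_m\lambda_m\,N_{T'}(m,j_3,\dots,j_n),$$
and we conclude by induction on $n$.
\end{proof}

It remains to check that $N_T$ is the degree of an actual Steiner tree, and
not merely a bound for it.

\begin{corollary}
Consider a full Steiner tree in $\R^d$, $d\ge3$, with topology $T$ and length
$L$. Assume that the coordinates of its terminals are algebraically
independent over $\Q$, and let $k$ be the field they generate. Then the
coordinates of the Steiner points generate the extension $k(L^2)$, and
$$[k(L^2):k]=N_T,\qquad[k(L):k]=2N_T.$$
\end{corollary}

\begin{proof}
The variety $I$ of networks is a vector bundle over $X_T$. So it is
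geometrically irreducible, of dimension $nd$, and it is defined over $\Q$. The
given tree is a generic point of $I$, and $[\Q(I):k]=2N_T$.

By \eqref{parts}, $dL=\sum e_i\cdot dx_i$ on $I$. Thus the coordinates of the
$e_i$ are partial derivatives of the algebraic function $L$, and lie in
$k(L)$. The frame and the terminals determine the network linearly, so
$k(L)=\Q(I)$. The sign change sends $L$ to $-L$, so its fixed field is
$k(L^2)$, and this field contains the coordinates of the $x_v$. Conversely,
the $x_v$ rationally determine the $r_{vw}^2$, and the products
$r_{vw}r_{vw'}=-2(x_w-x_v)\cdot(x_{w'}-x_v)$ for adjacent edges. So $\Q(I)$
has degree at most $2$ over the field they generate.
\end{proof}

\subsection{Examples}
For $d=3$, the nonzero numbers of Theorem II are, up to permutation,
$$N(0,0,0)=N(0,0,2)=N(0,1,2)=2,$$
$$N(0,0,1)=N(1,1,1)=4,\qquad N(0,1,1)=8.$$
Two of these are quickly confirmed by hand. The frames form a copy of
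$\SO(3)$, the complement of a quadric in $\PP^3$, and a linear condition on
some $e_i$ is a quadric. Three such conditions give $8=2N(1,1,1)$ points. Two
of them give an elliptic quartic, on which a function with $8$ simple poles
has $16=2N(0,1,1)$ critical points. The multiplication table is
\begin{align*}
f_0*f_0&=2f_0+2f_1-2f_2,& f_1*f_1&=4f_1+4f_2,\\
f_0*f_1&=2f_0+6f_1-4f_2,& f_1*f_2&=2f_2,\\
f_0*f_2&=2f_1,& f_2*f_2&=0.
\end{align*}
The sum $2+2-2$ counts the two isogonic centers of a triangle. Next,
$(f_0*f_0)*f_0=8f_0+12f_1-12f_2$, which recovers the degree $8$ for four
terminals. One more multiplication by $f_0$ gives $40f_0+64f_1-64f_2$, and the
degree $40$ announced in the introduction.

Now let $d$ be arbitrary, and let $T$ be a \emph{caterpillar}: its inner
vertices form a path. Only multiplication by $f_0$ is needed, and Theorem II
reduces to
$$N(0,k,l)=8\min(k,l,d-1-k,d-1-l)+2+2\,[\,k+l\le d-2\,]-2\,[\,k=l\,].$$
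Put $g_0=f_0$, $g_k=f_k-f_{d-k}$, and $m=\lfloor(d-1)/2\rfloor$. We have
$g_k\cdot f_l=[\,l\le d-1-k\,]-[\,l\le k-1\,]$. Pairing with each $f_l$, one
finds
$$f_0*g_0=2(g_0+g_1),\qquad
f_0*g_k=2(g_{k-1}+3g_k+g_{k+1})\quad(1\le k\le m).$$
Moreover $g_{m+1}$ is $0$ for $d$ even, and $-g_m$ for $d$ odd. This proves

\begin{proposition}
Let $S_d$ be the tridiagonal matrix of size $\lceil d/2\rceil$ with
off-diagonal entries $1$ and diagonal $(1,3,\dots,3)$, the last $3$ being
replaced by $2$ if $d$ is odd. For a caterpillar with $n$ leaves, $N_T$ is
$2^{n-2}$ times the upper left entry of $S_d^{\,n-2}$.
\end{proposition}

Since $S_3=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$, we get
$N_T=2^{n-2}F_{2n-5}$ in $\R^3$.

Finally, here are the degrees for all topologies with at most seven leaves.
For $n=6$ and for $n=7$ there is, up to relabeling, exactly one topology
besides the caterpillar.
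$$\begin{array}{c|l||r|r|r|r}
n&\ T&d=3&d=4&d=5&d\ge6\\ \hline
3&\text{caterpillar}&2&2&2&2\\
4&\text{caterpillar}&8&8&8&8\\
5&\text{caterpillar}&40&48&48&48\\
6&\text{caterpillar}&208&320&336&336\\
6&\text{other}&192&304&320&320\\
7&\text{caterpillar}&1088&2176&2496&2528\\
7&\text{other}&992&2048&2368&2400
\end{array}$$
Each row is constant for $d\ge n-1$. This has to be so, because a Steiner tree
lies in the affine span of its terminals. It is not built into the formulas,
in which both the lattice and its multiplication change with $d$, and so it
gives an independent check on them.

\end{document}
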